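\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{\textbf{Clique numbers of powers of dual polar graphs:\\ optimal anticodes in Hermitian and symplectic spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using polynomial domination and repeated expander mixing, we determine the largest anticodes of every diameter in the Hermitian dual polar graphs and in the symplectic dual polar graphs of odd order, once the rank $d$ exceeds an absolute constant. Equivalently, we find the largest sets of generators that pairwise meet in dimension at least $t$, for all $t$ and with no condition on the size of the field. Every extremal set is a pencil or a ball, and the change between them occurs at $t=d/5+O(1)$. The exact results in the literature concern $t=1$ and $t\ge d-O(\sqrt d)$. Finally, we determine within a factor of four the largest rank-metric anticodes in the corresponding matrix spaces and classical groups.
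\end{abstract}

\section{Introduction}
Let $V$ be a vector space over $\F_q$ with a non-degenerate Hermitian or alternating form of Witt index $d$. Its maximal totally isotropic subspaces are called \emph{generators}. They are the vertices of the \emph{dual polar graph} $\Gamma$, whose distance function is $\partial(x,y)=d-\dim(x\cap y)$. For $1\le k<d$ and $t=d-k$, a clique of the power $\Gamma^k$ is therefore a set $S$ of generators with
\[
 \dim(x\cap y)\ge t\qquad\text{for all }x,y\in S.
\]
We write $\omega_k(\Gamma)$ for the largest size of such a set. In coding theory $S$ is an \emph{anticode} of diameter at most $k$, and in extremal combinatorics it is a \emph{$t$-intersecting family}. The analogous problem has been solved for every diameter in the hypercube~\cite{Kle}, the Johnson and Hamming graphs~\cite{AK1,AK2}, and the Grassmann graphs~\cite{FW}.

For dual polar graphs, attention has centred on the two ends of the range. The case $t=1$ was studied by Stanton~\cite{Sta} and by Pepe, Storme and Vanhove~\cite{PSV}; see also~\cite{IM1,Met}. At the other end, Brouwer and Hemmeter~\cite{BH} considered diameter two, and Ihringer and Metsch~\cite{IM2} proved that balls are optimal when $q\ge3$ and $k\le\sqrt{8d/5}-2$. They left the remaining diameters open. Schmidt and Wei\ss~\cite{SW} recently obtained general upper bounds by linear programming, and noted that these are far from the known examples.

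A related approach to anticodes is the polynomial expander-mixing bound of Abiad, Coutinho, Kumar, Juliano and Tait~\cite{ACKJT}. They choose an adjacency polynomial that dominates $A(\Gamma^k)$ entrywise, so that its quadratic form is large on a clique, and then bound that form from above by the eigenvalues. They also show that, in a distance-regular graph, the best polynomial gives Delsarte's linear programming bound~\cite{Del} for anticodes. The obstacle in our setting is that the known bounds of this kind are too large. Those of~\cite{SW} have the form $q^{dk/2+O(d)}$, which exceeds the examples by a factor $q^{\Omega(d^2)}$ when $k/d$ stays away from $0$ and $1$.

In this paper, we use a similar domination step, with the matrix whose entries are $|x\cap y|$, and bound its quadratic form in a different way. This form measures how often the members of $S$ pass through the individual vectors of $V$. We can therefore apply expander mixing to orthogonality in $V$, once for each dimension. For Hermitian spaces, and for symplectic spaces with $q$ odd, we prove that
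\[
 \omega_k(\Gamma)=\max\{\text{size of a pencil of diameter }k,\ \text{size of a ball of diameter }k\}
\]
for all $k$ and all $d\ge d_0$, and that there are no other extremal sets (Theorem~\ref{thm:main}). The constant $d_0$ is absolute. We do not compute it, and we do not treat smaller ranks. Nor do we treat quadrics, which up to isomorphism include the symplectic spaces of even order.

In Section~\ref{sec:mixing} we determine $\omega_k(\Gamma)$ up to a factor $q^{o(d^2)}$. The counting there follows the method of Kleitman and Winston~\cite{KW}, in the spectral form of Alon and R\"odl~\cite{AR}. Section~\ref{sec:structure} shows that an extremal set lies within distance $o(d)$ of a ball or a pencil.

Sections~\ref{sec:ball} and~\ref{sec:pencil} make these two alternatives exact. They use the peeling and spread approximation techniques of Kupavskii and Zakharov~\cite{KZ}; see~\cite{IK} for related structure theorems in vector spaces. The pencil case also needs a sharper estimate of the same quadratic form (Lemma~\ref{lem:spread}). Its role is similar to that of hypercontractivity in the work of Ellis, Kindler and Lifshitz~\cite{EKL} on linear maps. Section~\ref{sec:main} contains the main theorem and its application to the rank metric.

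\section{Notation and background}
The space $V$ has rank $d$ and is of one of the following types. The table also defines $e$ and $\kappa$.
\begin{center}
\begin{tabular}{llccc}
\hline
Polar space & Form & $\dim V$ & $e$ & $\kappa$\\
\hline
$W(2d-1,q)$, $q$ odd & alternating & $2d$ & $1$ & $1$\\
$H(2d-1,q)$, $q$ a square & Hermitian & $2d$ & $1/2$ & $\sqrt q$\\
$H(2d,q)$, $q$ a square & Hermitian & $2d+1$ & $3/2$ & $\sqrt q$\\
\hline
\end{tabular}
\end{center}
In every case $q\ge3$ and $1+\kappa\le 3q/4$. The form $\langle\cdot,\cdot\rangle$ is linear in its first argument, and $\cI$ is the set of isotropic vectors, including $0$. An \emph{isotropic subspace} is always totally isotropic.

We use the following standard facts; see~\cite[Section~9.4]{BCN}. For a generator $x$, we have $\dim x^\perp\le d+1$ and $x^\perp\cap\cI=x$. The generators through an isotropic $a$-space $A$ are those of $A^\perp/A$, a space of the same type and of rank $d-a$. Each maximal clique of $\Gamma$ consists of the $q^e+1$ generators through a $(d-1)$-space. In rank $n$, the number of generators and the number of generators meeting a given one trivially are, respectively,
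\[
 N_n=\prod_{i=0}^{n-1}(q^{i+e}+1)\qquad\text{and}\qquad \Phi_n=q^{\binom n2+en}.
\]
A sphere of radius $i$ in $\Gamma$ thus has $n_i=\gauss di\Phi_i$ vertices, where $\gauss di$ is the Gaussian coefficient. The product formulas give
\begin{equation}\label{eq:counts}
 \Phi_n\le N_n\le2\Phi_n,\qquad q^{j(n-j)}\le\gauss nj<2q^{j(n-j)},\qquad N_{n-j}\le q^{-j(n-j/2)}N_n .
\end{equation}
By a union bound, in any rank, a uniformly random generator $x$ and a fixed generator $y$ satisfy
\begin{equation}\label{eq:tail}
 \Pr[\dim(x\cap y)\ge w]\le 2q^{-w^2/2}.
\end{equation}

Write $t=d-k$ and $k=2r+\iota$ with $\iota\in\{0,1\}$. An \emph{anticode} will mean a non-empty clique of $\Gamma^k$. A \emph{pencil} consists of the $N_k$ generators through an isotropic $t$-space. A \emph{ball} consists of the generators that meet a fixed isotropic $(d-\iota)$-space in dimension at least $d-\iota-r$. We denote its size by $b_k$ and put $M_k=\max\{N_k,b_k\}$.

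For an isotropic subspace $C$ and a generator $x$, define the generator $x_C=C+(C^\perp\cap x)$.

\begin{lemma}\label{lem:gate}
Let $x,y,z$ be generators and let $C\le z$.
\begin{enumerate}[$(i)$]
\item We have $\partial(x,z)=\partial(x,x_C)+\partial(x_C,z)$ and $\partial(x,x_C)=\dim C-\dim(x\cap C)$. If $A\le C$, then $(x_A)_C=x_C$.
\item If $A\le C$, then $x\mapsto x_C$ maps the generators meeting $z$ exactly in $A$ onto those meeting $z$ exactly in $C$, with fibres of equal size.
\item If $C=(x\cap z)+(y\cap z)$, then $\dim(x\cap y)=\dim(x\cap y\cap z)+\dim\bigl((x_C\cap y_C)/C\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The modular law gives $x_C\cap z=C+(x\cap z)$ and $(x_A)_C=x_C$. Taking dimensions proves $(i)$. By Witt's theorem, the isometries fixing $z$ pointwise are transitive on the generators meeting $z$ exactly in $C$, which proves $(ii)$.

In $(iii)$ we have $x\cap y\le C^\perp$, and the natural map $x\cap y\to(x_C\cap y_C)/C$ has kernel $x\cap y\cap z$. A class in the target has representatives $u\in x$ and $u'\in y$. Write $u-u'=a+a'$ with $a\in x\cap z$ and $a'\in y\cap z$. Then $u-a=u'+a'\in x\cap y$, so the map is onto.
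\end{proof}

Part $(i)$ shows that balls are anticodes. Sorting their members by the nearest generator through the fixed subspace gives
\begin{equation}\label{eq:ball}
 b_{2r}=\sum_{i=0}^r\gauss di\Phi_i,\qquad b_{2r+1}=(q^e+1)\sum_{i=0}^r q^i\gauss{d-1}{i}\Phi_i .
\end{equation}

The next lemma is the peeling procedure of~\cite{KZ}, stated for a general partial order.

\begin{lemma}[cf. \cite{KZ}]\label{lem:peel}
Consider a finite poset with a symmetric relation $\sim$ and a strictly increasing height function with values in $\{0,1,\dots\}$. Let $\cF$ be a set of elements of height at most $m$ such that $x\sim y$ for all $x,y\in\cF$, including $x=y$. Then there are sets $\cW_n$ of elements of height $n$, for $0\le n\le m$, with the following properties.
\begin{enumerate}[$(i)$]
\item Every member of $\cF$ equals or lies above a member of some $\cW_n$.
\item We have $x\sim y$ for all $x,y\in\cW_n$.
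\item If $u\sim u$ and $u$ lies strictly below a member of $\cW_n$, then some $y$ of height at most $n$ satisfies $y\nsim u$ and $y\sim x$ for all $x\in\cW_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Treat $n=m,m-1,\dots,0$ in turn. As long as possible, replace a member of height $n$ by a strictly smaller element that is related to itself and to all current members. Then move the remaining members of height $n$ into $\cW_n$.
\end{proof}

Constants in $O(\cdot)$ are absolute. Statements involving $o(\cdot)$ refer to a sequence of instances with $d\to\infty$, along which $q$, $k$ and the type may vary freely.

\section{Upper bound using expander mixing}\label{sec:mixing}

Let $A_i$ be the distance matrices of $\Gamma$. The matrix $\sum_iq^{k-i}A_i$ is a polynomial in $A(\Gamma)$, has entries $q^{-t}|x\cap y|$, and dominates $I+A(\Gamma^k)$. To evaluate its quadratic form on an anticode $S$, let
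\[
 \mu(v)=\mu_S(v)=\Pr_{x\in S}[v\in x]\qquad(v\in V).
\]
The domination step then reads
\begin{equation}\label{eq:dom}
 \sum_v\mu(v)^2=\E_{x,y\in S}|x\cap y|\ge q^t,\qquad\text{while}\qquad\sum_v\mu(v)=q^d.
\end{equation}
So the members of $S$ concentrate on a comparatively small set of vectors. We first bound the number of generators that can do this.

\begin{lemma}\label{lem:count}
Let $G\subseteq V$ satisfy $|G|\le q^m$, where $0\le m\le2d+1$, and let $0\le h\le d$. The number of generators $x$ with $|x\cap G|\ge q^h$ is at most $q^{E+O(d\log d)}$, where
\[
 E=h(\min\{m,d\}-h)+\tfrac12(d-h)^2+\tfrac12\max\{m-d,0\}^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $h$ is an integer. Each such $x$ contains at least $\prod_{j<h}(q^h-q^j)\ge q^{h^2}/2$ linearly independent $h$-tuples from $G$, and each of these lies in $N_{d-h}$ generators. It remains to count the $h$-tuples of pairwise orthogonal non-zero vectors in $G$. If $m\le d$, the trivial bound $q^{hm}$ suffices.

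Put $D=dq^{d+2}$ and $\theta=q/(1+1/d)$. We claim that if $H\subseteq V\setminus\{0\}$ and $|H|\le D\theta^s$ for an integer $s\ge0$, then $H$ contains at most
\[
 (2D)^h\,\theta^{s(s+1)/2}
\]
pairwise orthogonal $h$-tuples. For $m>d$, the lemma follows on taking $s=\lceil m-d\rceil$, since $\theta^s\ge q^s/4$.

We use induction on $h$. The cases $h=0$ and $s=0$ are clear. For uniformly random $v\in V$, the events $\langle u,v\rangle=0$ with $u\in H$ have probability $1/q$, and two of them are independent unless the vectors $u$ are proportional. This gives the mixing inequality
\[
 \sum_{v\in V}\Bigl(|H\cap v^\perp|-\frac{|H|}q\Bigr)^2\le|V||H|.
\]
Call $v$ \emph{exceptional} if $|H\cap v^\perp|>D\theta^{s-1}$. Its deviation is then at least $D\theta^s/(qd)$, so there are at most $|V|q^2d^2/D\le D$ exceptional vectors. By induction, at most $D(2D)^{h-1}\theta^{s(s+1)/2}$ tuples begin with an exceptional vector, and at most $D\theta^s(2D)^{h-1}\theta^{s(s-1)/2}$ begin with another vector. Adding these bounds proves the claim.
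\end{proof}

Suppose that $\mu>q^{-i-1}$ on a non-empty set $G$. Over $x\in S$, the quantity $|x\cap G|$ has mean greater than $q^{-i-1}|G|$ and maximum at most $|G|$. Hence
\begin{equation}\label{eq:SG}
 S_G:=\{x\in S:|x\cap G|\ge\tfrac12q^{-i-1}|G|\}\qquad\text{satisfies}\qquad|S_G|\ge\tfrac12q^{-i-1}|S|.
\end{equation}
We call an integer $i\in[0,k]$ a \emph{level} of $S$ if there is such a set with $|G|=q^{t+2i+o(d)}$. Define
\[
 \phi(j)=\tfrac12k^2+j(d-2k)+\tfrac32j^2 .
\]
By \eqref{eq:counts} and \eqref{eq:ball},
\begin{equation}\label{eq:ends}
 \log_qN_k=\phi(0)+O(d),\quad \log_qb_k=\phi(k/2)+O(d),\quad \phi(k/2)-\phi(0)=\tfrac k8(5t-d).
\end{equation}

\begin{theorem}\label{thm:coarse}
Every anticode $S$ has a level, and every level $i$ of $S$ satisfies
\[
 \log_q|S|\le\phi(\min\{i,k-i\})+o(d^2).
\]
In particular, $\omega_k(\Gamma)=M_k\,q^{o(d^2)}$.
\end{theorem}

\begin{proof}
The vectors with $\mu\le q^{-k-1}$ contribute at most $q^{t-1}$ to the first sum in \eqref{eq:dom}. So for some $0\le i\le k$, at least $q^{t+2i}/(2d)$ vectors satisfy $q^{-i-1}<\mu\le q^{-i}$. This $i$ is a level.

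Given any level $i$, apply Lemma~\ref{lem:count} to the members of $S_G$, with $m=t+2i+o(d)$ and $h=t+i+o(d)$. Up to $o(d^2)$, the exponent $E$ is $\phi(i)$ if $i\le k/2$, and $\phi(k-i)$ otherwise. The last assertion follows from \eqref{eq:ends} and the convexity of $\phi$.
\end{proof}

\section{Approximate structure of large anticodes}\label{sec:structure}

Since $\phi$ is strictly convex, a level of an extremal anticode must be close to $0$, $k$ or $k/2$. In the pencil on $T$, the first two values come from $T$ and $T^\perp$. In a ball, the third comes from its centre. We now recover these subspaces from the level.

\begin{theorem}\label{thm:structure}
Let $S$ be an anticode with $|S|\ge M_k$. Along a subsequence, one of the following holds for some integer $L=o(d)$.
\begin{enumerate}[$(i)$]
\item We have $t\ge d/6$, and there is a generator $z$ with $\partial(x,z)\le r+L$ for all $x\in S$.
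\item We have $t\le d/4$, and there is an isotropic $t$-space $T$ with $\dim(x\cap T)\ge t-L$ for all $x\in S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that $k/d$ converges. If the limit is $0$, then $(i)$ holds for any $z\in S$. If it is $1$, then $(ii)$ holds with $L=t$. So assume that the limit lies in $(0,1)$.

Let $i$ be any level and put $j=\min\{i,k-i\}$. We have
\[
 \phi(j)\le\max\{\phi(0),\phi(k/2)\}-\tfrac32j(k/2-j),
\]
so Theorem~\ref{thm:coarse} gives
\begin{equation}\label{eq:tri}
 j(k/2-j)=o(d^2).
\end{equation}
Pass to a subsequence and use \eqref{eq:ends}. Either $j=o(d)$ and $t\le d/5+o(d)$, or $j=k/2-o(d)$ and $t\ge d/5-o(d)$. This leaves three cases. In each of them, $G$ is a set witnessing the level $i$.

\textbf{Case 1:} $i=o(d)$. ~ Here $|G|=q^{t+o(d)}$, and for some $h=t-o(d)$ with $h\le t$, every member of $S_G$ contains at least $q^{h^2}/2$ independent $h$-tuples from $G$. By averaging, one tuple lies in $q^{-o(d^2)}|S|$ members of $S$. If $C$ is its span, then $S$ contains a proportion $q^{-o(d^2)}$ of the generators through $C$.

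Let $y\in S$ and write $\dim(y\cap C)=t-w$. By Lemma~\ref{lem:gate}$(i)$, each $x\in S$ through $C$ has $\dim((x\cap y_C)/C)\ge w$. Now \eqref{eq:tail} gives $w=o(d)$, uniformly in $y$. Thus $(ii)$ holds for any isotropic $t$-space $T\ge C$.

\textbf{Case 2:} $i=k-o(d)$. ~ We show that $S$ also has a level $o(d)$, so that Case~1 applies. The members of $S_G$ satisfy $|x\cap G|\ge\alpha q^d$ with $\alpha=q^{-o(d)}$. Say that $x$ is \emph{rich} in a set if it contains at least $\alpha^2q^d/2$ of its vectors. Put $G_u=G\cap(G+u)$. Since
\[
 \sum_{u\in x}|x\cap G_u|=|x\cap G|^2,
\]
each $x\in S_G$ is rich in $G_u$ for at least $\alpha^2q^d/2$ vectors $u\in x$.

Fix a small $\delta>0$, and call a set \emph{small} if it has at most $q^{d+k-\delta d}$ vectors. By Lemma~\ref{lem:count}, at most $q^{(k-\delta d)^2/2+o(d^2)}$ generators are rich in any one small set. Let $R$ be the set of $u$ for which $G_u$ is not small. Every $x\in S_G$ is rich in $R$ or in a small set $G_u$. There are at most $q^{2d+1}$ sets $G_u$, and $|S_G|\ge q^{k^2/2-O(d)}$, so $R$ is not small. As $\delta$ was arbitrary,
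\[
 \sum_u|G_u|^2\ge q^{3(d+k)-o(d)}.
\]
The left side counts the solutions of $v_1-v_2=v_3-v_4$ in $G$, and $\mu>q^{-k-1}$ on $G$. For independent random $x_1,\dots,x_4\in S$, it follows that
\[
 q^{3d-k-o(d)}\le\sum_{v_1-v_2=v_3-v_4}\ \prod_{l=1}^4\mu(v_l)=\frac{q^{4d}}{|V|}\,\E\,|x_1^\perp\cap\dots\cap x_4^\perp|\le q^{2d+4}\sum_v\mu(v)^4 .
\]
Thus $\sum_v\mu(v)^4\ge q^{t-o(d)}$. The vectors with $\mu\le q^{-k-1}$ contribute at most $q^{t-2k}$ to this sum. So for some $0\le i'\le k$, at least $q^{t+4i'-o(d)}$ vectors have $\mu>q^{-i'-1}$. In particular, $i'$ is a level. There are at most $q^{d+i'+1}$ such vectors, whence $i'\le k/3+o(d)$. Applying \eqref{eq:tri} to $i'$ gives $i'=o(d)$.

\textbf{Case 3:} $i=r+o(d)$. ~ Here $|G|=q^{d+o(d)}$. Fix $0<\varepsilon<1/200$, and choose a subspace $U$ maximising $|G\cap U|\,q^{-\varepsilon\dim U}$. Put $H=G\cap U$ and $R=U\cap U^\perp$. Then $|H|\ge q^{d-2\varepsilon d-o(d)}$, and a subspace of codimension $s$ in $U$ contains at most $q^{-\varepsilon s}|H|$ vectors of $H$.

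Let $h=\lfloor d-r-3\varepsilon d\rfloor$ and $s=\lceil15\varepsilon d\rceil$, so that $h-s\ge2d/5$. Consider the independent, pairwise orthogonal $h$-tuples from $H$ whose first $s$ entries are independent modulo $R$. These $s$ entries confine the others to a subspace of codimension $s$ in $U$. So there are at most $|H|^hq^{-\varepsilon s(h-s)}$ such tuples.

Suppose that $x\in S_H$ and $\dim(x\cap R)\le h-s$. When we build such a tuple inside $x$, at most $q^h\le|x\cap H|/2$ vectors are forbidden at each step. Hence $x$ contains at least $(q^{-i-1}|H|/4)^h$ tuples. The number of these $x$ is therefore at most
\[
 q^{rh-\varepsilon s(h-s)+o(d^2)}N_{d-h}\le q^{rd-r^2/2+(9/2-6)\varepsilon^2d^2+o(d^2)}.
\]
This is less than $|S_H|/2$, because $|S|\ge n_r=q^{rd-r^2/2+O(d)}$. So half of $S_H$ lies within distance $r+20\varepsilon d$ of any generator $z\ge R$. Now let $\varepsilon$ tend to zero slowly. We obtain a generator $z$ and a radius $\rho\le r+o(d)$ such that the sphere of radius $\rho$ about $z$ contains $q^{-O(d)}n_r$ members of $S$. Necessarily $\rho=r+o(d)$, and these members form a proportion $q^{-o(d^2)}$ of the sphere.

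Finally, fix a small $\delta>0$ and put $w=\lfloor\delta d\rfloor\le t/2$. Suppose that some $y\in S$ has $\partial(y,z)\ge k-\rho+2w$, so that $\dim(y\cap z)\le t+\rho-2w$. Choose $x$ uniformly from the sphere. A given $(t-w)$-subspace of $z$ lies in $x$ with probability at most $q^{-\rho(t-w)}$, so
\[
 \Pr[\dim(x\cap y\cap z)\ge t-w]\le2q^{-w(t-w)}.
\]
Condition on $x\cap z$ and put $C=(x\cap z)+(y\cap z)$. By Lemma~\ref{lem:gate}$(ii)$ and \eqref{eq:counts}, $x_C$ is uniform on at least half of the generators through $C$. So $\dim((x_C\cap y_C)/C)\ge w$ with probability at most $4q^{-w^2/2}$. By Lemma~\ref{lem:gate}$(iii)$, a proportion at most $6q^{-w^2/2}$ of the sphere meets $y$ in dimension at least $t$. This is a contradiction for large $d$, and $(i)$ follows.
\end{proof}

\section{Anticodes close to a ball}\label{sec:ball}

The generator $z$ of Theorem~\ref{thm:structure}$(i)$ is only an approximate centre. We find the true centre by peeling each sphere about $z$ along shortest paths.

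\begin{proposition}\label{prop:ball}
Let $S$ be an anticode with $|S|\ge b_k$ that satisfies Theorem~\ref{thm:structure}$(i)$. Then $S$ is a ball for all large $d$.
\end{proposition}

\begin{proof}
In this proof, write $A_x=x\cap z$ and $\ell(x)=\partial(x,z)$. Put $u\preceq x$ if $u=x_C$ for some $C$ with $A_x\le C\le z$. By Lemma~\ref{lem:gate}, this is a partial order with height function $\ell$. If $u\preceq x$, then $\partial(u,x)=\ell(x)-\ell(u)$. Given $u$ and a subspace $A\le A_u$ of codimension $n$ in $z$, exactly $\Phi_n/\Phi_{\ell(u)}$ generators $x\succeq u$ have $A_x=A$. Define
\[
 (x|y)=\tfrac12\bigl(\ell(x)+\ell(y)-\partial(x,y)\bigr).
\]
Lemma~\ref{lem:gate}$(iii)$ gives
\begin{equation}\label{eq:product}
 (x|y)=(x_C|y_C)\le d-\dim C,\qquad\text{where }C=A_x+A_y.
\end{equation}

Fix $1\le a\le L$, and put $x\sim y$ if $(x|y)\ge a-\iota/2$. The members of $S$ of height $r+a$ are pairwise related, so Lemma~\ref{lem:peel} applies to them. Since $u\sim u$ exactly when $\ell(u)\ge a$, it produces sets $\cW_a,\dots,\cW_{r+a}$. The members of $\cW_a$ are at mutual distance at most $1$, so $|\cW_a|\le q^e+1$. We claim that
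\begin{equation}\label{eq:W}
 |\cW_n|\le q^{12aj+nj}\,\Phi_n/\Phi_a\qquad\text{for }n=a+j,\ 1\le j\le r.
\end{equation}

Fix $y_0\in\cW_n$. We reach each $x\in\cW_n$ by an increasing chain. By \eqref{eq:product}, some $C$ of codimension $a$ in $z$ contains $A_x+A_{y_0}$, and there are at most $2q^{aj}$ choices for $C$. The chain starts at $x_C$. Since $\partial(x,y_0)\le2j+1$, we have $\partial(x_C,(y_0)_C)\le4j+1$. The dual polar graph of $C^\perp/C$ has valency less than $q^{a+1}$. So the number of possible starting points is at most $2q^{aj}q^{(a+1)(4j+1)}\le q^{12aj}$.

Suppose that the chain has reached $u\prec x$. Lemma~\ref{lem:peel}$(iii)$ supplies $y$, depending only on $u$, with $\ell(y)\le n$ and $(u|y)<(x|y)$. Then $A_x+A_y\ne A_u+A_y$ by \eqref{eq:product}. Hence some hyperplane $H$ of $z$ contains $A_x+A_y$ but not $A_u$. We continue the chain with $x_{A_u\cap H}$. There are at most $q^n$ choices for $H\ge A_y$, and then $\Phi_{\ell(u)+1}/\Phi_{\ell(u)}$ choices for the new vertex. Multiplying over the $j$ steps proves \eqref{eq:W}.

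Above each member of $\cW_n$ lie $\gauss{d-n}{r-j}\Phi_{r+a}/\Phi_n$ generators of height $r+a$. Since $\Phi_{r+a}=q^{ra}\Phi_r\Phi_a$, the number of such generators above all of $\cW_n$ is at most
\[
 2q^{r(d-r)}\Phi_r\,q^{-j(d-r-j-14a)}\le2n_r\,q^{-j(t-14a)}.\]
The sum of these bounds over $j\ge1$ and $a\le L$ is $o(n_r)$. The number of generators of height less than $r$ is also $o(n_r)$. Call $z$ and the members of all the sets $\cW_a$ \emph{centres}. There are at most $d(q^e+1)$ centres, they lie within distance $L$ of $z$, and all but $o(n_r)$ members of $S$ are at distance exactly $r$ from a centre.

Call a centre \emph{heavy} if more than $q^{-d/10}n_r$ members of $S$ are at distance $r$ from it. If there are $m$ heavy centres, then $|S|\le(m+o(1))n_r$. By \eqref{eq:ball}, we get $m\ge1$ when $k$ is even and $m\ge q^e+1$ when $k$ is odd.

Let $c$ be heavy, and let $y$ be any generator with $\rho=\partial(c,y)\le r+2L$. Consider $x$ at distance $r$ from $c$. If $\partial(x,y)<r+\rho$, then \eqref{eq:product}, with $c$ in place of $z$, shows that $x\cap c$ and $y\cap c$ lie in a common hyperplane of $c$. This happens for a proportion at most $q^{r+\rho-d}\le q^{-d/10}$ of these $x$. Therefore
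\begin{equation}\label{eq:far}
 \text{some }x\in S\text{ has }\partial(x,y)=r+\partial(c,y).
\end{equation}
Taking $y\in S$ shows that $S$ lies within distance $k-r$ of each heavy centre.

\textbf{Case 1:} $k=2r$. ~ Then $S$ is contained in a ball, and equals it because $|S|\ge b_k$.

\textbf{Case 2:} $k=2r+1$. ~ Taking $y$ to be another heavy centre in \eqref{eq:far} shows that the heavy centres are pairwise adjacent. They are thus all the generators through a $(d-1)$-space $T$. Each $y\in S$ is within distance $r+1$ of all of them, so $\partial(y,y_T)\le r$ by Lemma~\ref{lem:gate}$(i)$. Again $S$ is a ball.
\end{proof}

\section{Anticodes close to a pencil}\label{sec:pencil}

When $t=o(d)$, Theorem~\ref{thm:structure}$(ii)$ gives no information. We therefore return to the quadratic form in \eqref{eq:dom}. We show that it is almost as small as for the set of all generators, unless the family concentrates in a hyperplane.

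\subsection{Mixing for spread families}

Let $\chi$ be the canonical additive character of $\F_q$. Let $a\mapsto\bar a$ be the field automorphism of the form, so that $\chi(\bar a)=\chi(a)$. For a function $f$ on $V$, put
\[
 \hat f(\xi)=\sum_vf(v)\chi(\langle v,\xi\rangle).
\]
The norm $\|f\|_2$ and the inner product $f\cdot f'$ use counting measure.

In the Hermitian case, let $\chi_0$ be a non-trivial character of $\F_\kappa$. Then $\kappa\one_{\cI}(v)=\sum_{a\in\F_\kappa}\chi_0(a\langle v,v\rangle)$. The usual evaluation of quadratic Gauss sums gives
\begin{equation}\label{eq:gauss}
 \bigl\|\kappa\widehat{\one_\cI}-|V|\one_{\{0\}}\bigr\|_\infty\le\kappa|V|^{1/2}.
\end{equation}
In the symplectic case this is trivial.

\begin{lemma}\label{lem:moment}
Let $g:V\to\mathbb R$ be supported on $\cI$, with $\|g\|_\infty\le2q^{-19d/20}$ and $\|\hat g\|_\infty\le2q^{d/20}$. For even $p\le d$ and a uniformly random generator $x$,
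\[
 \E\Bigl(\sum_{v\in x}g(v)\Bigr)^p\le q^{-dp/20+O(p^2)}.
\]
\end{lemma}

\begin{proof}
A pairwise orthogonal $p$-tuple of isotropic vectors, whose space of linear relations has dimension $\nu$, lies in $x$ with probability $N_{d-p+\nu}/N_d\le q^{-d(p-\nu)+p^2}$. The lattice of subspaces of $\F_q^p$ has $q^{O(p^2)}$ elements, and its M\"obius function is bounded by $q^{p^2}$. So M\"obius inversion writes the moment as
\[
 \sum_{R\le\F_q^p}c_R\Sigma_R,\qquad|c_R|\le q^{-d(p-\dim R)+O(p^2)}.
\]
Here $\Sigma_R$ is the sum of $\prod_ig(v_i)$ over the pairwise orthogonal tuples that satisfy all relations in $R$. With $\nu=\dim R$, the trivial bound $|\Sigma_R|\le|V|^{p-\nu}\|g\|_\infty^p$ gives
\begin{equation}\label{eq:first}
 |c_R\Sigma_R|\le q^{dp/20-d\nu+O(p^2)}.
\end{equation}
We shall also prove that $|\Sigma_R|\le q^{dp/20+4dp/5+O(p)}$, which gives
\begin{equation}\label{eq:second}
 |c_R\Sigma_R|\le q^{dp/20+d\nu-dp/5+O(p^2)}.
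\end{equation}
The geometric mean of \eqref{eq:first} and \eqref{eq:second} then proves the lemma.

Expand the linear and orthogonality conditions in characters. This expresses $\Sigma_R$ as an average of sums
\[
 \Sigma=\sum_{v_1,\dots,v_p\in V}\ \prod_ig_i(v_i)\ \chi\Bigl(\sum_{i<j}a_{ij}\langle v_i,v_j\rangle\Bigr),
\]
where each $g_i$ is $g$ times an additive character. For $i<j$, set $a_{ji}=\bar a_{ij}$ in the Hermitian case and $a_{ji}=-a_{ij}$ in the symplectic case. Then $a_{ji}\langle v_j,v_i\rangle$ is the conjugate of $a_{ij}\langle v_i,v_j\rangle$. Choose disjoint index sets $P,Q$ of the largest common size $\rho\ge0$ for which the matrix $a_{PQ}=(a_{ij})_{i\in P,j\in Q}$ is invertible.

First fix the variables outside $P\cup Q$. The blocks $P$ and $Q$ interact only through $\chi(\sum_{i\in P,j\in Q}a_{ij}\langle v_i,v_j\rangle)$. This is a character table of $V^\rho$, so it has operator norm $|V|^{\rho/2}$. Hence
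\[
 |\Sigma|\le\|g\|_\infty^p|V|^{p-\rho/2}\le q^{dp/20+d(p-\rho)+O(p)}.
\]

Next fix the variables in $P\cup Q$ instead. This only multiplies each remaining $g_i$ by a character. For distinct $i,j\notin P\cup Q$, the maximality of $\rho$ gives
\[
 a_{ij}=a_{iQ}\,a_{PQ}^{-1}\,a_{Pj}=\sum_{l=1}^\rho\alpha_{il}\beta_{lj}
\]
for suitable $\alpha_{il},\beta_{lj}\in\F_q$. Choose $\tau\in\F_q$ with $\tau+\bar\tau=1$. In the symplectic case this uses that $q$ is odd. Since $\langle v_i,v_i\rangle=0$ on the support of $g$, the phase in the remaining variables equals
\[
 \chi\Bigl(\tau\sum_{i\ne j}a_{ij}\langle v_i,v_j\rangle\Bigr)=\prod_{l=1}^\rho\chi\Bigl(\tau\Bigl\langle\sum_i\alpha_{il}v_i,\sum_j\bar\beta_{lj}v_j\Bigr\rangle\Bigr).
\]
The function $\chi(\tau\langle u,u'\rangle)$ on $V^2$ is a combination of $|V|^2$ characters with coefficients of modulus $1/|V|$. After we expand each factor in this way, the sum splits into products of values of $\hat g$. Hence
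\[
 |\Sigma|\le(|V|\|g\|_\infty)^{2\rho}\,|V|^\rho\,\|\hat g\|_\infty^{p-2\rho}\le q^{dp/20+4d\rho+O(p)}.
\]
As $\min\{p-\rho,4\rho\}\le4p/5$, the required bound on $\Sigma_R$ follows.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $\cF$ be a set of $q^{-o(d^2)}N_d$ generators such that no hyperplane of $V$ contains more than $q^{-d/4}|\cF|$ of them. Put $\mu_0=\one_{\{0\}}+\kappa q^d|V|^{-1}\one_\cI$. Then, for large $d$,
\[
 \|\mu_\cF-\mu_0\|_2\le q^{-d/200}.
\]
\end{lemma}

\begin{proof}
Write $\mu=\mu_\cF$ and $\lambda(v)=\Pr_{x\in\cF}[v\in x^\perp]$. Then $\mu\le\lambda$, $\hat\mu=q^d\lambda$, and $\lambda(v)\le q^{-d/4}$ for $v\ne0$. Let $G=\{v:\lambda(v)\ge q^{-19d/20}\}$. We first show that
\begin{equation}\label{eq:Lambda}
 \Lambda:=\sum_{v\in G}\lambda(v)\le2q^{d/80}.
\end{equation}

Take $G'\subseteq G$ with $|G'|\le q^{39d/40}$, and let $h=\lceil d/80\rceil$. If $x^\perp$ contains $h$ independent vectors of $G'$, then $x$ contains a hyperplane of their span. By \eqref{eq:counts}, the proportion of such $x$ in $\cF$ is at most
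\[
 q^{o(d^2)}\,|G'|^h\,q^h\,q^{-(h-1)(d-h/2)}\le q^{-d^2/6400}.
\]
All other $x$ have $|x^\perp\cap G'|\le q^{d/80}$. So $\sum_{v\in G'}\lambda(v)\le2q^{d/80}$, and hence $|G'|\le2q^{77d/80}<\lfloor q^{39d/40}\rfloor$. Thus $G$ has no subset of size $\lfloor q^{39d/40}\rfloor$, and taking $G'=G$ proves \eqref{eq:Lambda}.

We now remove the large values of both $\mu$ and $\hat\mu$. Define
\[
 \psi(v)=\kappa\one_\cI(v)\frac{q^d}{|V|}\sum_{\xi\in G}\lambda(\xi)\chi(-\langle v,\xi\rangle),\qquad g=\mu-\mu\one_G-\psi .
\]
The function $g$ is real, since $G=-G$, and is supported on $\cI$. We have $\|\psi\|_\infty\le\kappa q^{-d}\Lambda$, and \eqref{eq:gauss} gives $\|\hat\psi-q^d\lambda\one_G\|_\infty\le\kappa\Lambda$. Therefore
\[
 \|g\|_\infty\le q^{-19d/20}+\kappa q^{-d}\Lambda,\qquad\|\hat g\|_\infty\le q^{d/20}+(1+\kappa)\Lambda,
\]
and Lemma~\ref{lem:moment} applies. Choose an even $p=\Omega(d)$ small enough that its bound is at most $q^{-dp/40}$. H\"older's inequality gives
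\[
 |\mu\cdot g|=\Bigl|\E_{x\in\cF}\sum_{v\in x}g(v)\Bigr|\le q^{o(d^2)/p-d/40}\le q^{-d/50}.
\]

Write $\mu=\mu_0+g+f$. Here $f$ is the sum of $\mu\one_{G\setminus\{0\}}$ and the terms of $\psi$ with $\xi\ne0$. By Parseval's identity,
\[
 \|f\|_2\le(1+\kappa)(q^{-d/4}\Lambda)^{1/2}\le q^{-d/10}.
\]
Also $|\mu_0\cdot g|\le|g(0)|+\kappa q^{-d}|\hat g(0)|\le q^{-d/50}$. Taking the inner product of $\mu=\mu_0+g+f$ with $g$ yields $\|g\|_2^2\le2q^{-d/50}+q^{-d/10}\|g\|_2$. So $\|g\|_2\le2q^{-d/100}$, and the lemma follows.
\end{proof}

\subsection{Reduction to a single pencil}

We split the anticode into families covered by Lemma~\ref{lem:spread}, and replace each family by a subspace common to its members. These subspaces turn out to be $t$-intersecting, and they are small enough for peeling.

\begin{proposition}\label{prop:pencil}
Let $S$ be an anticode with $|S|\ge N_k$ that satisfies Theorem~\ref{thm:structure}$(ii)$. Then $S$ is a pencil for all large $d$.
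\end{proposition}

\begin{proof}
We may assume that $L\le t$. Start with $S^*=S$, and repeat the following step while $|S^*|\ge q^{-d}N_k$. Choose a $(t-L)$-space $A\le T$ that lies in at least $|S^*|/(2q^{Ld})$ members of $S^*$. Among the subspaces $U\le A^\perp$, choose one maximising
\[
 |\{x\in S^*:x\le U\}|\;q^{-(d/4)\dim U}.
\]
Remove the \emph{piece} $\cF=\{x\in S^*:x\le U\}$ from $S^*$, and call $K=U\cap U^\perp$ its \emph{kernel}. All estimates below are uniform over the pieces.

For $x\in\cF$ we have $U^\perp\le x^\perp$. So $K=U^\perp\cap x$, this subspace has codimension at most one in $U^\perp$, and $A\le K$. Write $\dim K=t+j$. The codimension of $U$ in $A^\perp$ is then at most $j+L+1$, so the choice of $U$ gives
\[
 |\cF|\ge q^{-jd/4-o(d^2)}N_k.
\]
If $j>0$, then also $|\cF|\le N_{k-j}\le q^{-3jd/8}N_k$, because $k\ge3d/4$. As $j\ge-L$, we obtain
\begin{equation}\label{eq:kernel}
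 \dim K=t+o(d),\qquad|\cF|\ge q^{-o(d^2)}N_{d-\dim K}.
\end{equation}

The members of $\cF$ are generators of $U/K$, which is a space of one of our three types and has rank at least $2d/3$. By the choice of $U$, no hyperplane of $U$ contains more than $q^{-d/4}|\cF|$ of them. Lemma~\ref{lem:spread}, lifted to $V$, gives
\begin{equation}\label{eq:piece}
 \|\mu_\cF-\one_K-\sigma\|_2\le q^{-d/300}|K|^{1/2},\qquad\text{where }\sigma=\kappa q^d|U|^{-1}\one_{\cI\cap U}.
\end{equation}
Since $|U||K|\ge q^{2d}$, we have $\|\sigma\|_\infty\le\kappa q^{-d}|K|$ and $\|\sigma\|_2\le\kappa|K|^{1/2}$.

Let $\cF'$ be a second piece, possibly equal to $\cF$, with data $U',K',\sigma'$. We claim that $\dim(K\cap K')\ge t$. We already know that $|K\cap K'|\ge q^{t-2L}$. So \eqref{eq:kernel}, \eqref{eq:piece} and the bounds on $\sigma$ and $\sigma'$ give
\[
 \mu_\cF\cdot\mu_{\cF'}=(1+o(1))|K\cap K'|+\sigma\cdot\sigma'.
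\]
The subspace $U\cap U'$ has codimension at most $2t+o(d)$, so the form has rank at least $d-o(d)$ on it. Applying \eqref{eq:gauss} modulo its radical shows that a proportion $(1+o(1))/\kappa$ of its vectors are isotropic. Hence
\[
 \sigma\cdot\sigma'=(1+o(1))\frac{\kappa q^{2d}}{|U+U'|}=(1+o(1))\frac{\kappa q^{2d}}{|V|}\,|U^\perp\cap U'^\perp|\le(1+o(1))\,\kappa\,|K\cap K'|.
\]
For the last inequality, note that $U^\perp=K$ and $U'^\perp=K'$ if $\dim V=2d$. If $\dim V=2d+1$, then $K\cap U'^\perp=K\cap K'$ has codimension at most one in $U^\perp\cap U'^\perp$. The domination step now gives
\[
 q^t\le\E_{x\in\cF,\,y\in\cF'}|x\cap y|=\mu_\cF\cdot\mu_{\cF'}\le(1+o(1))(1+\kappa)|K\cap K'|<q\,|K\cap K'|,
\]
which proves the claim.

Apply Lemma~\ref{lem:peel} to the kernels, in the poset of isotropic subspaces, with $X\sim Y$ if $\dim(X\cap Y)\ge t$. We obtain sets $\cW_{t+j}$ for $0\le j\le o(d)$, and $|\cW_t|\le1$. Each $X\in\cW_{t+j}$ contains a $t$-subspace of a fixed member of $\cW_{t+j}$. Suppose that we know a proper subspace $B$ of $X$ with $\dim B\ge t$. Lemma~\ref{lem:peel}$(iii)$ supplies $Y$, depending only on $B$, with $\dim Y\le t+j$ and $\dim(B\cap Y)<\dim(X\cap Y)$. So we can enlarge $B$ inside $X$ by a vector of $Y$. It follows that
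\[
 |\cW_{t+j}|\le\gauss{t+j}{t}q^{j(t+j)}\le2q^{2j(t+j)}.
\]
Since $k-2t\ge d/4$, the number of generators through a member of some $\cW_{t+j}$ with $j\ge1$ is at most
\[
 \sum_{1\le j\le o(d)}2q^{-j(k-2t-3j)}N_k=o(N_k).
\]

Thus $\cW_t$ consists of one space $T_0$, and $S$ contains more than half of the pencil on $T_0$. Let $y$ be a generator not containing $T_0$. At least half of this pencil is at distance $k$ from $y_{T_0}$, and so at distance greater than $k$ from $y$, by Lemma~\ref{lem:gate}$(i)$. Hence $y\notin S$, and $S$ is the pencil on $T_0$.
\end{proof}

\section{Clique numbers and rank-metric anticodes}\label{sec:main}

\subsection{The main theorem}

For comparison, we first recall the earlier result for small diameters.

\begin{theorem}[Ihringer and Metsch \cite{IM2}]
In a finite classical polar space of rank $d$ and order $q\ge3$, if $k\le\sqrt{8d/5}-2$, then the largest anticodes of diameter at most $k$ are the balls.
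\end{theorem}

For the spaces considered here and large rank, we can now remove the restriction on $k$.

\begin{theorem}\label{thm:main}
There is an absolute constant $d_0$ with the following property. Let $d\ge d_0$, and let $\Gamma$ be the dual polar graph of $H(2d-1,q)$ or $H(2d,q)$, or of $W(2d-1,q)$ with $q$ odd. Then, for every $1\le k<d$,
\[
 \omega_k(\Gamma)=\max\Bigl\{\prod_{i=0}^{k-1}(q^{i+e}+1),\ b_k\Bigr\},
\]
where $b_k$ is given by \eqref{eq:ball}. Every anticode of this size is a pencil or a ball. Moreover, with $t=d-k$, the following hold.
\begin{enumerate}[$(i)$]
\item If $d>5t$, then the largest anticodes are exactly the pencils.
\item If $d<5t-7$, then the largest anticodes are exactly the balls.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that, for arbitrarily large $d$, some anticode of size at least $M_k$ is neither a pencil nor a ball. Along a subsequence, one of the alternatives of Theorem~\ref{thm:structure} holds. This contradicts Proposition~\ref{prop:ball} or Proposition~\ref{prop:pencil}.

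It remains to compare the two sizes. For $k=1$, pencils and balls coincide. For $k\ge2$, \eqref{eq:counts} and \eqref{eq:ball} give
\[
 \log_q(b_k/N_k)=\tfrac r4\,(5t-d+2-4e-3\iota)+O(1).
\]
This is $-\Omega(d)$ in $(i)$ and $\Omega(d)$ in $(ii)$.
\end{proof}

The transition near $k=4d/5$ is also the one in the Erd\H{o}s--Gallai theorem~\cite{EG}, on $d$-vertex graphs in which no matching covers more than $k$ vertices.

\subsection{Application to the rank metric}

Linear spaces of symmetric matrices of bounded rank show the same transition~\cite{Mes,LR}. Theorem~\ref{thm:main} gives the order of magnitude without assuming linearity, and it applies to classical groups as well.

\begin{corollary}
Let $d\ge d_0$ and $1\le k<d$. Let $X$ be one of the following sets of $d\times d$ matrices over $\F_q$:
\begin{enumerate}[$(i)$]
\item for $q$ a square, the Hermitian matrices or the unitary group, with $e=1/2$;
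\item for $q$ odd, the symmetric matrices or, if $d$ is even, the symplectic group, with $e=1$.
\end{enumerate}
Then the largest $S\subseteq X$ with $\operatorname{rank}(g-h)\le k$ for all $g,h\in S$ satisfies $M_k/4\le|S|\le M_k$.
\end{corollary}

\begin{proof}
Equip $\F_q^d\oplus\F_q^d$ with the standard skew-Hermitian or alternating form if $X$ is a matrix space. A skew-Hermitian form is a scalar multiple of a Hermitian one. If $X$ is a group, use the difference of two copies of its invariant form. In each case, $g\mapsto\{(v,gv):v\in\F_q^d\}$ embeds $X$ in $\Gamma$ and turns rank distance into graph distance. This gives the upper bound.

The standard order formulas give $|X|\ge\Phi_d/2\ge N_d/4$. Since $\Gamma$ is vertex-transitive, some image of an optimal anticode has at least a quarter of its members in $X$.
\end{proof}

\section*{Declaration of AI use}
This manuscript, including its proofs, was produced by an AI system. It has not been refereed or checked by a proof assistant.

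\begin{thebibliography}{99}
\small
\bibitem{ACKJT} A. Abiad, G. Coutinho, H. Kumar, E. Juliano and M. Tait. Clique and chromatic numbers of graph powers: spectral bounds and anticodes. arXiv preprint, October 2026.
\bibitem{AK1} R. Ahlswede and L. H. Khachatrian. The complete intersection theorem for systems of finite sets. \emph{European J. Combin.}, 18:125--136, 1997.
\bibitem{AK2} R. Ahlswede and L. H. Khachatrian. The diametric theorem in Hamming spaces---optimal anticodes. \emph{Adv. in Appl. Math.}, 20:429--449, 1998.
\bibitem{AR} N. Alon and V. R\"odl. Sharp bounds for some multicolor Ramsey numbers. \emph{Combinatorica}, 25:125--141, 2005.
\bibitem{BCN} A. E. Brouwer, A. M. Cohen and A. Neumaier. \emph{Distance-Regular Graphs}. Springer, 1989.
\bibitem{BH} A. E. Brouwer and J. Hemmeter. A new family of distance-regular graphs and the $\{0,1,2\}$-cliques in dual polar graphs. \emph{European J. Combin.}, 13:71--79, 1992.
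\bibitem{Del} P. Delsarte. An algebraic approach to the association schemes of coding theory. \emph{Philips Res. Rep. Suppl.}, 10, 1973.
\bibitem{EKL} D. Ellis, G. Kindler and N. Lifshitz. Forbidden intersection problems for families of linear maps. \emph{Discrete Anal.}, 2023.
\bibitem{EG} P. Erd\H{o}s and T. Gallai. On maximal paths and circuits of graphs. \emph{Acta Math. Acad. Sci. Hungar.}, 10:337--356, 1959.
\bibitem{FW} P. Frankl and R. M. Wilson. The Erd\H{o}s--Ko--Rado theorem for vector spaces. \emph{J. Combin. Theory Ser. A}, 43:228--236, 1986.
\bibitem{IK} F. Ihringer and A. Kupavskii. Structure of $t$-intersecting families of vector spaces. arXiv:2605.02698, 2026.
\bibitem{IM1} F. Ihringer and K. Metsch. On the maximum size of Erd\H{o}s--Ko--Rado sets in $H(2d+1,q^2)$. \emph{Des. Codes Cryptogr.}, 72:311--316, 2014.
\bibitem{IM2} F. Ihringer and K. Metsch. Large $\{0,1,\ldots,t\}$-cliques in dual polar graphs. \emph{J. Combin. Theory Ser. A}, 154:285--322, 2018.
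\bibitem{Kle} D. J. Kleitman. On a combinatorial conjecture of Erd\H{o}s. \emph{J. Combin. Theory}, 1:209--214, 1966.
\bibitem{KW} D. J. Kleitman and K. J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.}, 41:167--172, 1982.
\bibitem{KZ} A. Kupavskii and D. Zakharov. Spread approximations for forbidden intersections problems. \emph{Adv. Math.}, 445:109653, 2024.
\bibitem{LR} R. Loewy and N. Radwan. Spaces of symmetric matrices of bounded rank. \emph{Linear Algebra Appl.}, 197/198:189--215, 1994.
\bibitem{Mes} R. Meshulam. On two extremal matrix problems. \emph{Linear Algebra Appl.}, 114/115:261--271, 1989.
\bibitem{Met} K. Metsch. A note on Erd\H{o}s--Ko--Rado sets of generators in Hermitian polar spaces. arXiv:1502.05259, 2015.
\bibitem{PSV} V. Pepe, L. Storme and F. Vanhove. Theorems of Erd\H{o}s--Ko--Rado type in polar spaces. \emph{J. Combin. Theory Ser. A}, 118:1291--1312, 2011.
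\bibitem{SW} K.-U. Schmidt and C. Wei\ss. The linear programming optimum for packings in classical association schemes. arXiv:2508.12806, 2025.
\bibitem{Sta} D. Stanton. Some Erd\H{o}s--Ko--Rado theorems for Chevalley groups. \emph{SIAM J. Algebraic Discrete Methods}, 1:160--163, 1980.
\end{thebibliography}

\end{document}
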